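\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{\mathop{\rm id}\nolimits}
\newcommand{\1}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[The variational scheme for the thin film Muskat problem]{An elementary convergence proof for the variational scheme of the thin film Muskat problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Lauren\c cot and Matioc that the Wasserstein minimizing movements for the thin film Muskat system converge, along a subsequence, to a weak solution obeying an energy and an entropy inequality. The minimizers are compared with one kind of competitor, obtained by translating a small fraction of their mass. This produces a pointwise inequality for the pressures, from which the $H^1$-regularity, the Euler-Lagrange equation, and both dissipation estimates are read off. Strong convergence then follows from Plancherel's identity.
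\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Two thin layers of immiscible fluids, lying one above the other in a porous medium and driven by gravity, have thicknesses $f\ge 0$ and $g\ge 0$ which evolve, according to \cite{EMM12}, by the degenerate parabolic system
\begin{equation}\label{eq:S}
\p_t f=\p_x(f\,\p_x p),\qquad \p_t g=\p_x(g\,\p_x q),\qquad (t,x)\in(0,\infty)\times\R,
\end{equation}
with initial data $(f_0,g_0)$ and pressures
\begin{equation}\label{eq:pq}
p:=(1+R)f+Rg,\qquad q:=R_\mu(f+g).
\end{equation}
The constants $R$ and $R_\mu$ are positive, and we put $\theta:=R/R_\mu$. The system has two Liapunov functionals, the energy and the entropy
\[
\E(f,g):=\frac12\int_\R\left[f^2+R(f+g)^2\right]dx,\qquad \cH(f,g):=H(f)+\theta H(g),
\]
where $H(\rho):=\int_\R\rho\ln\rho\,dx$. Formally, the entropy is dissipated at the rate
\[
2\E(\p_xf,\p_xg)=\int_\R\left[|\p_xf|^2+R\,|\p_x(f+g)|^2\right]dx,
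\]
and the energy at the rate
\[
\cD(f,g):=\int_\R\left[f\,|\p_xp|^2+\theta g\,|\p_xq|^2\right]dx
=\int_\R\left[f\,|\p_xp|^2+RR_\mu\, g\,|\p_x(f+g)|^2\right]dx.
\]

On a bounded interval, weak solutions were obtained in \cite{ELM11} by regularization. On the line, Lauren\c cot and Matioc \cite{LM13} recognized \eqref{eq:S} as a gradient flow of $\E$ and proved the convergence of the associated scheme of Jordan, Kinderlehrer, and Otto \cite{JKO98}. Their proof has three stages for each time step. The $H^1$-regularity and the entropy estimate come from the flow interchange technique of \cite{MMS09}, which rests on the evolution variational inequality for the heat flow. The Euler-Lagrange equation comes from perturbation by diffeomorphisms, and the bound on $\cD$ from a duality and mollification argument adapted from \cite{Ot98}. Compactness is then drawn from \cite{AGS08,Si87}. More recently, Dus and J\"ungel \cite[Section~3]{DJ26} have treated systems with a positive definite quadratic energy on bounded convex domains of $\R^d$. They obtain regularity from the first variation of the transport cost and the Lipschitz continuity of Kantorovich potentials on a bounded domain, the entropy estimate from Alexandrov's theorem and geodesic convexity, compactness from the theorem of Rossi and Savar\'e \cite{RS03}, and the weak formulation from a second family of perturbations.

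The aim of this note is to prove the theorem of \cite{LM13} by a direct argument which needs none of these tools. Let
\[
\cK:=\left\{\rho\in L^1(\R,(1+x^2)dx)\cap L^2(\R)\,:\,\rho\ge0\text{ a.e.},\ \int_\R\rho\,dx=1\right\},\qquad \cK_2:=\cK\times\cK.
\]
For $\rho,\rho_0\in\cK$, the squared Wasserstein distance $W_2^2(\rho,\rho_0)$ is the infimum of $\int_{\R^2}|x-y|^2d\pi$ over all plans $\pi$, that is, probability measures on $\R^2$ with marginals $\rho\,dx$ and $\rho_0\,dy$. Given $\tau>0$, the scheme starts from $(f_\tau^0,g_\tau^0):=(f_0,g_0)$ and takes for $(f_\tau^{n+1},g_\tau^{n+1})$ the minimizer in $\cK_2$ of
\begin{equation}\label{eq:scheme}
\cF_\tau^n(u,v):=\frac1{2\tau}\left[W_2^2(u,f_\tau^n)+\theta\,W_2^2(v,g_\tau^n)\right]+\E(u,v).
\end{equation}
We set $(f_\tau,g_\tau)(t):=(f_\tau^n,g_\tau^n)$ for $n\tau\le t<(n+1)\tau$.

\begin{thm}[{\cite[Theorem~1.1]{LM13}}]\label{MT}
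Let $R>0$, $R_\mu>0$, and $(f_0,g_0)\in\cK_2$. For every $\tau>0$, each step of the scheme has a unique solution. There are a sequence $\tau_k\searrow0$ and a map $(f,g):[0,\infty)\to\cK_2$ such that, for all $T>0$,
\begin{equation}\label{T1}
(f_{\tau_k},g_{\tau_k})\longrightarrow(f,g)\quad\text{in }L^2((0,T)\times\R;\R^2),
\end{equation}
and
\begin{itemize}
\item[$(i)$] $(f,g)\in L^\infty(0,\infty;L^2(\R;\R^2))\cap L^2(0,T;H^1(\R;\R^2))$,
\item[$(ii)$] $(f,g)\in C([0,\infty);H^{-3}(\R;\R^2))$ and $(f,g)(0)=(f_0,g_0)$.
\end{itemize}
With $p$ and $q$ given by \eqref{eq:pq}, the identities
\begin{equation}\label{T2}
\begin{aligned}
\int_\R(f(T)-f_0)\,\xi\,dx+\int_0^T\!\!\int_\R f\,\p_xp\,\p_x\xi\,dx\,dt&=0,\\
\int_\R(g(T)-g_0)\,\xi\,dx+\int_0^T\!\!\int_\R g\,\p_xq\,\p_x\xi\,dx\,dt&=0
\end{aligned}
\end{equation}
hold for all $\xi\in C_0^\infty(\R)$ and $T\ge0$. Finally, for every $T>0$,
\begin{align*}
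(a)\quad&\cH(f(T),g(T))+\int_0^T\!\!\int_\R\left[|\p_xf|^2+R\,|\p_x(f+g)|^2\right]dx\,dt\le\cH(f_0,g_0),\\
(b)\quad&\E(f(T),g(T))+\frac12\int_0^T\cD(f(t),g(t))\,dt\le\E(f_0,g_0).
\end{align*}
\end{thm}

The statement differs from that in the arXiv version of \cite{LM13} in two places. First, $(a)$ and $(b)$ are obtained for every $T$ instead of almost every $T$. Second, $(i)$ is printed there with $(\p_xf,\p_xg)\in L^2(0,T;H^1)$. This is a misprint for $(f,g)\in L^2(0,T;H^1)$, which is what is proved there, and Lemma~\ref{le:misprint} shows that the printed property is false in general.

Here is the plan of the proof. In Section~\ref{s:scheme} we translate by $h$ a small fraction of the mass of a minimizer $f$. The energy is quadratic in that fraction and the transport cost is at most affine in it, so the comparison requires no regularity. It gives
\[
\tau\,[p(x+h)-p(x)]\ge h\,(X(x)-x)-\frac{h^2}2\qquad\text{for a.e. }x\in\{f>0\},
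\]
where $X$ is the monotone map leading back to the previous step. Adding the inequalities for $h$ and $-h$ gives the $H^1$-regularity. Dividing by $h$ then gives $X=\id+\tau\p_xp$, which contains both the Euler-Lagrange equation and the value of $\cD$. Fatou's lemma, applied to the second differences of $p$, gives the entropy estimate. In Section~\ref{s:conv} we pass to the limit, and two technical facts are left to the Appendix.

Several ingredients have a history. The displayed inequality is a primal form of the optimality condition usually written with a Kantorovich potential \cite[Chapter~7]{Sa15}, and modifying a plan on part of its mass is familiar from maximum principles for such schemes, see \cite{Ag05}. The entropy estimate is an instance of McCann's displacement convexity \cite{Mc97}, and it is combined with the optimality condition in \cite{DSY21,DJ26}. The Taylor expansion and the summation in time are those of \cite{JKO98}, and the Fourier argument for compactness is classical, see \cite{Pe85}. What this note adds is the use of one translation inequality, through difference quotients, to obtain all the properties of a time step.

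\section{The variational scheme}\label{s:scheme}

We use two textbook facts about $W_2$.
\begin{itemize}
\item[(W1)] $W_2$ is a distance, and it is lower semicontinuous for the narrow convergence of probability measures \cite[Section~7.1]{AGS08}.
\item[(W2)] Let $\rho,\rho_0\in\cK$ have distribution functions $F,F_0$. On the interval $\{0<F<1\}$, the \emph{monotone map from $\rho$ to $\rho_0$} is defined by $X(x):=\min\{y:F_0(y)\ge F(x)\}$. It is nondecreasing and satisfies $F_0\circ X=F$. It pushes $\rho$ forward to $\rho_0$, written $X\#\rho=\rho_0$, and $W_2^2(\rho,\rho_0)=\int_\R|X(x)-x|^2\rho(x)\,dx$ \cite[Sections~2.1--2.2]{Sa15}.
\end{itemize}
From (W2) we get at once, for $\xi\in C_0^\infty(\R)$,
\begin{equation}\label{eq:W}
\left|\int_\R(\rho-\rho_0)\,\xi\,dx\right|\le\|\p_x\xi\|_\infty W_2(\rho,\rho_0),\qquad
\int_\R x^2\rho\,dx\le2\int_\R x^2\rho_0\,dx+2W_2^2(\rho,\rho_0).
\end{equation}
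As for the energy, $\sqrt\E$ is an equivalent Hilbert norm on $L^2(\R;\R^2)$. For all $f,g,a,b\in L^2(\R)$ and $p,q$ as in \eqref{eq:pq},
\begin{align}
\E(f+a,g+b)&=\E(f,g)+\int_\R(pa+\theta qb)\,dx+\E(a,b),\label{eq:quad}\\
2\E(f,g)&=\int_\R(fp+\theta gq)\,dx.\label{eq:euler}
\end{align}

Since $(f_0,g_0)\in\cK_2$ is arbitrary, it suffices to study the first step of the scheme. We fix $\tau>0$ and write $\cF_\tau:=\cF_\tau^0$.

\subsection{Existence of minimizers and a translation inequality}

\begin{lemma}\label{le:min}
The functional $\cF_\tau$ has exactly one minimizer in $\cK_2$.
\end{lemma}

\begin{proof}
A minimizing sequence is bounded in $L^2(\R;\R^2)$ and, by \eqref{eq:W}, has bounded second moments. By Lemma~\ref{le:ap}, a subsequence converges weakly in $L^2$ and narrowly to an element of $\cK_2$. This limit is a minimizer, by (W1) and the weak lower semicontinuity of $\E$. Taking convex combinations of plans shows that $W_2^2(\cdot,\rho_0)$ is convex. Since $\E$ is strictly convex, the minimizer is unique.
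\end{proof}

Until the end of Section~\ref{s:ele}, $(f,g)$ is this minimizer, $p$ and $q$ are its pressures, and $X$ and $Y$ are the monotone maps from $f$ to $f_0$ and from $g$ to $g_0$.

\begin{lemma}\label{le:key}
For each $h\in\R$,
\begin{equation}\label{eq:key}
\tau\,[p(x+h)-p(x)]\ge h\,(X(x)-x)-\frac{h^2}2\qquad\text{for a.e. }x\in\{f>0\}.
\end{equation}
The same holds with $(g,q,Y)$ in place of $(f,p,X)$.
\end{lemma}

\begin{proof}
Take a Borel set $A\subset\R$ and $\e\in(0,1)$, and put $a:=(f\1_A)(\cdot-h)-f\1_A$. Then $f+\e a\in\cK$, and
\[
(\id,X)\#\big((1-\e\1_A)f\big)+(\id+h,X)\#\big(\e\1_Af\big)
\]
is a plan with marginals $f+\e a$ and $f_0$. Computing its cost, we find
\[
W_2^2(f+\e a,f_0)\le W_2^2(f,f_0)+\e\int_A\left[h^2-2h\,(X(x)-x)\right]f(x)\,dx,
\]
while \eqref{eq:quad} gives
\[
\E(f+\e a,g)=\E(f,g)+\e\int_A[p(x+h)-p(x)]\,f(x)\,dx+\e^2\E(a,0).
\]
We insert both relations in $\cF_\tau(f+\e a,g)-\cF_\tau(f,g)\ge0$, multiply by $\tau/\e$, and let $\e\to0$:
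\[
\int_A\left\{\tau\,[p(x+h)-p(x)]-h\,(X(x)-x)+\frac{h^2}2\right\}f(x)\,dx\ge0.
\]
The integrand belongs to $L^1(\R)$ and $A$ is arbitrary, so \eqref{eq:key} follows. When $g$ is perturbed instead, both first-order terms carry the factor $\theta$, which cancels.
\end{proof}

\subsection{The Euler-Lagrange equation and the dissipation estimates}\label{s:ele}

For $h>0$ we write
\[
D_hu:=\frac{u(\cdot+h)-u}h,\qquad \Delta_hu:=\frac{u(\cdot+h)-2u+u(\cdot-h)}{h^2}.
\]
Adding \eqref{eq:key} for $h$ and $-h$ eliminates $X$ and leaves
\begin{equation}\label{eq:pos}
f\,(1+\tau\Delta_hp)\ge0\qquad\text{a.e. in }\R.
\end{equation}
Moreover, since $f,p\in L^2(\R)$ and $f$ has mass one, a change of variable gives
\begin{equation}\label{eq:parts}
\int_\R f\,(1+\tau\Delta_hp)\,dx=1-\tau\int_\R D_hf\,D_hp\,dx.
\end{equation}
Both relations also hold for $(g,q)$.

\begin{lemma}\label{le:EL}
The functions $f$ and $g$ belong to $H^1(\R)$, and
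\begin{equation}\label{eq:EL}
X=\id+\tau\p_xp\ \text{ a.e. in }\{f>0\},\qquad Y=\id+\tau\p_xq\ \text{ a.e. in }\{g>0\}.
\end{equation}
\end{lemma}

\begin{proof}
The pressures of $(D_hf,D_hg)$ are $D_hp$ and $D_hq$. Hence \eqref{eq:euler}, \eqref{eq:pos}, and \eqref{eq:parts} yield
\[
2\tau\,\E(D_hf,D_hg)=\tau\int_\R\left(D_hf\,D_hp+\theta\,D_hg\,D_hq\right)dx\le1+\theta,\qquad h>0.
\]
The difference quotients are thus bounded in $L^2(\R)$, so that $f,g\in H^1(\R)$. From now on we use their continuous representatives; then $p$ and $q$ are differentiable almost everywhere. Taking $h=\pm1/m$ in \eqref{eq:key}, multiplying by $m$, and letting $m\to\infty$, we obtain $\pm\tau\p_xp\ge\pm(X-\id)$ a.e. in $\{f>0\}$. The argument for $Y$ is the same.
\end{proof}

\begin{cor}\label{co:EL}
We have
\begin{equation}\label{eq:en}
\E(f,g)+\frac\tau2\,\cD(f,g)=\cF_\tau(f,g)\le\E(f_0,g_0)
\end{equation}
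and, for $\xi\in C_0^\infty(\R)$,
\begin{equation}\label{eq:weak}
\left|\int_\R(f-f_0)\,\xi\,dx+\tau\int_\R f\,\p_xp\,\p_x\xi\,dx\right|\le\frac{\|\p_x^2\xi\|_\infty}2\,W_2^2(f,f_0),
\end{equation}
together with the analogue of \eqref{eq:weak} for $(g,q,g_0)$.
\end{cor}

\begin{proof}
By (W2) and \eqref{eq:EL}, $W_2^2(f,f_0)=\tau^2\int_\R f|\p_xp|^2dx$ and $W_2^2(g,g_0)=\tau^2\int_\R g|\p_xq|^2dx$. This is the equality in \eqref{eq:en}, and the inequality is $\cF_\tau(f,g)\le\cF_\tau(f_0,g_0)$. For \eqref{eq:weak}, apply Taylor's formula to $\xi$ in the identity $\int_\R f_0\,\xi\,dx=\int_\R f(x)\,\xi(x+\tau\p_xp(x))\,dx$.
\end{proof}

\begin{lemma}\label{le:ent}
We have
\begin{equation}\label{eq:ent}
\cH(f,g)+2\tau\,\E(\p_xf,\p_xg)\le\cH(f_0,g_0).
\end{equation}
\end{lemma}

\begin{proof}
Let $F$ and $F_0$ be the distribution functions of $f$ and $f_0$. As $f$ is continuous, $F$ is of class $C^1$ and $P:=\{f>0\}$ is an open subset of $\{0<F<1\}$. The monotone function $X$ is differentiable a.e. in $P$. Also, $F_0'=f_0$ outside a Borel null set $Z$, and $\int_{X^{-1}(Z)}f\,dx=\int_Zf_0\,dx=0$. The chain rule therefore applies to $F=F_0\circ X$ at almost every point of $P$, and gives $f=(f_0\circ X)\,X'$ there. The entropies are finite by Lemma~\ref{le:ap}, so $X\#f=f_0$ and $\ln r\le r-1$ lead to
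\begin{equation}\label{eq:jac}
H(f)-H(f_0)=\int_Pf\,\ln\frac f{f_0\circ X}\,dx=\int_Pf\ln X'\,dx\le\int_PfX'\,dx-1.
\end{equation}
Next, let $x\in P$ be a point where $X$ is differentiable. For $h>0$ so small that $[x-h,x+h]\subset P$, we infer from \eqref{eq:EL} that
\[
1+\tau\Delta_hp(x)=\frac1{h^2}\int_0^h[X(x+s)-X(x-s)]\,ds\ \mathop{\longrightarrow}_{h\to0}\ X'(x).
\]
Thanks to \eqref{eq:pos}, Fatou's lemma applies in \eqref{eq:parts} along $h=1/m$. Since $f,p\in H^1(\R)$, it gives
\[
\int_PfX'\,dx\le1-\tau\int_\R\p_xf\,\p_xp\,dx.
\]
With \eqref{eq:jac}, this shows that $H(f)+\tau\int_\R\p_xf\,\p_xp\,dx\le H(f_0)$. We add $\theta$ times the same inequality for $(g,q,g_0)$ and use \eqref{eq:euler} to conclude.
\end{proof}

\subsection{Interpolation}

By Lemma~\ref{le:min}, the scheme is well defined. We write $z_\tau:=(f_\tau,g_\tau)$ and $z_0:=(f_0,g_0)$, and denote the pressures of $z_\tau$ by $p_\tau$ and $q_\tau$. Summing the inequalities $\cF_\tau^n(f_\tau^{n+1},g_\tau^{n+1})\le\E(f_\tau^n,g_\tau^n)$ gives
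\begin{equation}\label{eq:sumW}
\sum_{n\ge0}\left[W_2^2(f_\tau^{n+1},f_\tau^n)+\theta\,W_2^2(g_\tau^{n+1},g_\tau^n)\right]\le2\tau\,\E(z_0).
\end{equation}
For $T\ge0$, let $N:=\lfloor T/\tau\rfloor$ and $J_\tau(T):=[\tau,(N+1)\tau)$. We sum \eqref{eq:en}, \eqref{eq:ent}, and \eqref{eq:weak} over the first $N$ steps and use \eqref{eq:sumW} to obtain
\begin{gather}
\E(z_\tau(T))+\frac12\int_{J_\tau(T)}\cD(z_\tau)\,dt\le\E(z_0),\label{eq:En}\\
\cH(z_\tau(T))+2\int_{J_\tau(T)}\E(\p_xz_\tau)\,dt\le\cH(z_0),\label{eq:Ent}\\
\left|\int_\R(f_\tau(T)-f_0)\,\xi\,dx+\int_{J_\tau(T)}\int_\R f_\tau\,\p_xp_\tau\,\p_x\xi\,dx\,dt\right|\le\tau\,\E(z_0)\,\|\p_x^2\xi\|_\infty.\label{eq:Weak}
\end{gather}
The last estimate also holds for $(g_\tau,q_\tau,g_0)$, with its right-hand side divided by $\theta$.

\section{Convergence}\label{s:conv}

Below, $C$ stands for positive constants that depend only on $R$, $R_\mu$, $f_0$, and $g_0$.

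\begin{lemma}\label{le:est}
For $\tau\in(0,1)$ and $0\le s\le t$,
\begin{gather}
W_2(f_\tau(t),f_\tau(s))+W_2(g_\tau(t),g_\tau(s))\le C\sqrt{t-s+\tau},\label{e1}\\
\|z_\tau(t)\|_2\le C,\qquad\int_\R x^2\,(f_\tau+g_\tau)(t)\,dx\le C(1+t),\label{e2}\\
\int_{J_\tau(t)}\|\p_xz_\tau(\sigma)\|_2^2\,d\sigma\le C(1+t).\label{e3}
\end{gather}
\end{lemma}

\begin{proof}
At most $1+(t-s)/\tau$ steps separate $s$ from $t$, so \eqref{e1} follows from \eqref{eq:sumW} by the triangle and Cauchy-Schwarz inequalities. The first bound in \eqref{e2} is contained in \eqref{eq:En}, and the second follows from \eqref{eq:W} and \eqref{e1} with $s=0$. By Lemma~\ref{le:ap} we then have $\cH(z_\tau(t))\ge-C(1+t)$, and \eqref{eq:Ent} gives \eqref{e3}.
\end{proof}

\subsection{Compactness}

\begin{lemma}\label{le:comp}
There are a sequence $\tau_k\searrow0$ in $(0,1)$ and a map $z=(f,g):[0,\infty)\to\cK_2$ such that
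\begin{equation}\label{c1}
z_{\tau_k}(t)\rightharpoonup z(t)\quad\text{in }L^2(\R;\R^2)\text{ for every }t\ge0.
\end{equation}
Furthermore, for each $T>0$, the functions $w_k:=\1_{J_{\tau_k}(T)}(t)\,z_{\tau_k}$ and $w:=\1_{(0,T)}(t)\,z$ satisfy
\begin{equation}\label{c2}
w_k\longrightarrow w\quad\text{and}\quad\p_xw_k\rightharpoonup\p_xw\quad\text{in }L^2((0,\infty)\times\R;\R^2).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e2} and a diagonal extraction, we find $\tau_k\searrow0$ such that $z_{\tau_k}(t)$ converges weakly in $L^2$ for all rational $t\ge0$. For $\xi\in C_0^\infty(\R)$, \eqref{eq:W} and \eqref{e1} give
\begin{equation}\label{eq:time}
\left|\int_\R(z_\tau(t)-z_\tau(s))\,\xi\,dx\right|\le C\,\|\p_x\xi\|_\infty\sqrt{|t-s|+\tau}.
\end{equation}
Hence $\int_\R z_{\tau_k}(t)\,\xi\,dx$ is a Cauchy sequence for every $t\ge0$, and \eqref{c1} follows from the $L^2$-bound. The limit $z$ is measurable with values in $L^2$, being a pointwise weak limit of step functions. By \eqref{e2} and Lemma~\ref{le:ap}, $z(t)\in\cK_2$, and the Fourier transforms in $x$ satisfy $\widehat z_{\tau_k}(t,\omega)\to\widehat z(t,\omega)$ for all $t\ge0$ and $\omega\in\R$.

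Thus $\widehat w_k\to\widehat w$ almost everywhere. These functions vanish for $t>T+1$, and they are uniformly bounded because the masses equal one. By \eqref{e3} and Plancherel's identity, $\iint\omega^2|\widehat w_k|^2\,d\omega\,dt\le C(1+T)$, and $\widehat w$ obeys the same bound by Fatou's lemma. Consequently, for $L>0$,
\[
\int_0^\infty\!\!\int_\R|\widehat w_k-\widehat w|^2\,d\omega\,dt\le\int_0^{T+1}\!\!\int_{-L}^L|\widehat w_k-\widehat w|^2\,d\omega\,dt+\frac{C(1+T)}{L^2}.
\]
We let $k\to\infty$, using dominated convergence, and then $L\to\infty$. This proves that $w_k\to w$ in $L^2$. The derivatives $\p_xw_k$ are bounded in $L^2$, so they converge weakly to $\p_xw$.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem~\ref{MT}]
Let $(\tau_k)$ and $z=(f,g)$ be given by Lemma~\ref{le:comp}, and fix $T>0$. On $(0,T)$, the functions $z_{\tau_k}$ and $w_k$ differ only for $t<\tau_k$, where $z_{\tau_k}(t)=z_0$. Hence \eqref{c2} implies \eqref{T1}. Assertion $(i)$ follows from \eqref{e2}, \eqref{c1}, and \eqref{c2}. By \eqref{c1}, $z(0)=z_0$. Letting $\tau=\tau_k\to0$ in \eqref{eq:time} and using $\|\p_x\xi\|_\infty\le C\|\xi\|_{H^3}$, we get $\|z(t)-z(s)\|_{H^{-3}}\le C\sqrt{|t-s|}$, which proves $(ii)$.

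The time integrals in \eqref{eq:En}--\eqref{eq:Weak} with $\tau=\tau_k$ are the integrals over $(0,\infty)$ of the same expressions evaluated at $w_k$. In \eqref{eq:Weak} and its analogue for $g$, the integrand is, by \eqref{c2}, the product of a strongly and a weakly convergent sequence in $L^2$. Together with \eqref{c1}, this gives \eqref{T2}.

By \eqref{e2}, \eqref{c1}, and Lemma~\ref{le:ap}, we have $\cH(z(T))\le\liminf_k\cH(z_{\tau_k}(T))$. The integral in \eqref{eq:Ent} is a squared Hilbert norm of $\p_xw_k$, hence weakly lower semicontinuous, and $(a)$ follows.

Finally, let $\tilde f_k$ and $\tilde p_k$ be the first component and the first pressure of $w_k$. Since $|\sqrt a-\sqrt b|^4\le|a-b|^2$ for $a,b\ge0$, \eqref{c2} shows that $\tilde f_k^{1/2}\to\1_{(0,T)}f^{1/2}$ in $L^4((0,\infty)\times\R)$. Therefore
\[
\tilde f_k^{1/2}\,\p_x\tilde p_k\rightharpoonup\1_{(0,T)}\,f^{1/2}\,\p_xp
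\]
in $L^{4/3}$, and also in $L^2$, where this sequence is bounded by \eqref{eq:En}. The same is true for the second component. Weak lower semicontinuity of both terms in \eqref{eq:En} now gives $(b)$.
\end{proof}

\appendix
\section{Two technical facts}

The first lemma records standard properties of $\cK$ and $H$.

\begin{lemma}\label{le:ap}
If $\rho\in\cK$, then $\rho\ln\rho\in L^1(\R)$ and $H(\rho)\ge-3-\int_\R x^2\rho\,dx$. If $\rho_k\in\cK$, $\int_\R x^2\rho_k\,dx\le M$, and $\rho_k\rightharpoonup\rho$ in $L^2(\R)$, then $\rho\in\cK$, $H(\rho)\le\liminf_kH(\rho_k)$, and $\int_\R\zeta\rho_k\,dx\to\int_\R\zeta\rho\,dx$ for every continuous $\zeta$ such that $\zeta/(1+|x|)$ is bounded.
\end{lemma}

\begin{proof}
The first assertion follows from the elementary inequalities
\[
-|x|\,r-e^{-|x|}\le r\ln r\le r^2,\qquad r\ge0,\ x\in\R.
\]
For the second, testing the weak convergence on bounded sets shows that $\rho\ge0$ and $\int_\R x^2\rho\,dx\le M$. For $L\ge1$, the integrals of $(1+|x|)\rho_k$ and $(1+|x|)\rho$ over $\{|x|>L\}$ are then at most $2M/L$. Since $\zeta\1_{(-L,L)}\in L^2(\R)$, we deduce that $\int_\R\zeta\rho_k\,dx\to\int_\R\zeta\rho\,dx$. The choice $\zeta=1$ gives $\rho\in\cK$. Finally, the functional $u\mapsto\int_\R(u\ln u+|x|u+e^{-|x|})\,dx$ has a nonnegative convex integrand. On the nonnegative cone of $L^2(\R)$ it is lower semicontinuous by Fatou's lemma, hence weakly so by convexity. The choice $\zeta=|x|$ turns this into the claim for $H$.
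\end{proof}

The second lemma is not used in the proof. It justifies the reading of $(i)$ adopted in the Introduction.

\begin{lemma}\label{le:misprint}
Let $f_0(x):=\frac23x^{-1/3}\1_{(0,1)}(x)$, which belongs to $\cK$, and let $g_0\in\cK$. No solution $z=(f,g)\in L^\infty(0,1;L^2(\R;\R^2))$ of \eqref{T2} satisfies $\p_xz\in L^2(0,1;H^1(\R;\R^2))$.
\end{lemma}

\begin{proof}
Assume the contrary, so that $z\in L^2(0,1;H^2)$, and let $c$ denote constants depending on $z$. Since $H^1(\R)$ is an algebra and $\|z\|_{H^1}^2\le c\|z\|_2\|z\|_{H^2}$, we have
\[
\|\p_x(f\p_xp)\|_2\le c\,\|z\|_{H^1}\|z\|_{H^2}\le c\,\|z\|_{H^2}^{3/2}\in L^{4/3}(0,1).
\]
By \eqref{T2} and H\"older's inequality, $\|f(s)-f_0\|_2\le cs^{1/4}$. Given $h\in(0,1)$, choose $s\in(0,h)$ with $\|\p_xf(s)\|_2\le ch^{-1/2}$. Then
\[
\frac2{\sqrt3}\,h^{1/6}=\|f_0\|_{L^2(0,h)}\le\|f_0(\cdot+h)-f_0\|_2\le2\|f(s)-f_0\|_2+h\,\|\p_xf(s)\|_2\le ch^{1/4},
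\]
which is impossible for small $h$.
\end{proof}

\end{document}
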